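\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\newcommand{\OM}{\Omega}
\newcommand{\sph}{{\mathbf S^1}}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\del}{\partial}
\newcommand{\dba}{\overline{\partial}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\BB}{\mathbb B}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}
\newcommand{\bP}{\mathbf P}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\sg}{\mathsf g}
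\newcommand{\nn}[1]{[\![#1]\!]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[H\"older stability with data on an arc]{H\"older stability for a source in two dimensional radiative transport with data on an arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R30; Secondary 35J56, 44A12}
\keywords{Radiative transport, inverse source problem, partial data, stability, $A$-analytic maps, Carleman estimates, Henyey--Greenstein kernel}

\begin{document}

\begin{abstract}
We study the recovery of an isotropic source in a planar absorbing and scattering medium from the radiation that leaves through a boundary arc. Fujiwara, Sadiq and Tamasan proved uniqueness in the convex hull of the arc for kernels of finite Fourier content, by a method that contains an unstable step. We show that the problem is H\"older stable in the convex hull, away from its chord. This holds for the Henyey--Greenstein kernel with bounded measurable parameters, and for kernels of degree $M$ when the coefficients have at least $(M-8)/4$ bounded derivatives. For every medium in the earlier theorem, the modulus of continuity is better than any power of the logarithm. Neither smallness nor analyticity in space is assumed. Lipschitz stability fails in general, and H\"older stability fails outside the hull, where we prove an optimal logarithmic estimate.
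\end{abstract}
\maketitle

\section{Introduction}

Consider a source $f$ radiating in a bounded, strictly convex domain $\OM\subset\mathbb R^2$ with $C^1$ boundary. If the medium has attenuation $a$ and scattering kernel $k$, and nothing enters from outside, then the stationary density of particles satisfies
\begin{equation}\label{RTE}
\bt\cdot\nabla u+a(z)u-\int_\sph k(z,\bt\cdot\bt')u(z,\bt')\,d\bt'=f(z)\quad\text{in }\OM\times\sph,\qquad u|_{\Gamma_-}=0 .
\end{equation}
Here $\Gamma_\pm=\{(z,\bt)\in\del\OM\times\sph:\pm\nu(z)\cdot\bt>0\}$, $\nu$ is the outer normal, and $d\bt$ has total mass one. We assume that \eqref{RTE} is well posed for right hand sides in $L^2(\OM\times\sph)$. This is so for subcritical media and for generic ones \cite{SU}.

The data is $g=u|_{\Lambda_+}$, where $\Lambda_+$ is the part of $\Gamma_+$ over an arc $\Lambda\subset\del\OM$. We write $\|g\|$ for its norm in $L^2(\Lambda_+,\nu\cdot\bt\,ds\,d\bt)$. We choose coordinates $z=x+iy$ in which $\Lambda=\del\OM\cap\{y>0\}$, and we set
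\[
\OM^\pm=\OM\cap\{\pm y>0\},\qquad \OM_\delta=\OM\cap\{y>\delta\}.
\]
Thus $\OM^+$ is the interior of the convex hull of $\Lambda$. Both $\OM^+$ and $\OM^-$ are assumed nonempty.

Throughout, $f\in L^2(\OM)$, $a$ and $k$ are real valued, and the coefficients are extended to the plane. The kernel has the form
\begin{equation}\label{kernel}
k(z,\cos\theta)=k_0(z)+2\sum_{n\ge1}k_{-n}(z)\cos n\theta,\qquad \|k_{-n}\|_{L^\infty}\le C\rho_0^n,\quad 0<\rho_0<1 .
\end{equation}
The attenuation is bounded and compactly supported. For some $0<\mu<1$, the angular Fourier coefficients of $Da(z,\bt)=\int_0^\infty a(z+r\bt)\,dr$ satisfy
\begin{equation}\label{condA}
\sum_{j\ge1\text{ odd}}j^\mu\|(Da)_j\|_{L^\infty(\BB)}<\infty\quad\text{for every disc }\BB .
\end{equation}
This allows any $a\in W^{2,\infty}$, and also jumps across circles; see Section \ref{sec:split}. Two classes of media are of particular interest.
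\begin{itemize}
\item[(F)] \emph{Finite Fourier content:} $k_{-n}=0$ for $n>M$, and $a,k_{-1},\dots,k_{-M}\in W^{m,\infty}(\mathbb R^2)$ for an integer $m\ge0$.
\item[(HG)] \emph{Henyey--Greenstein scattering:} $k_{-n}=\mu_{\rm s}\,\sg^n$ for $n\ge1$, where $\mu_{\rm s}(z)$ and $\sg(z)$ are bounded and measurable, and $0\le\sg\le\rho_0$.
\end{itemize}

Fujiwara, Sadiq and Tamasan \cite[Theorem 4.1]{FST} showed that $g$ determines $f$ in $\OM^+$ for media of class (F) with $C^2$ coefficients and for $f\in W^{2,p}$, $p>4$. Their reconstruction inverts a singular integral operator whose range is not closed, and it gives no stability estimate. The conditioning of the discretized operator is studied in \cite{FSTnum}.

Our main result, Theorem \ref{main}, shows that the problem itself is H\"older stable. For every $\delta>0$ there is $\gamma>0$ such that
\begin{equation}\label{holder}
\|f\|_{H^{-1}(\OM_\delta)}\le C\|g\|^{\gamma}\,\|f\|_{L^2(\OM)}^{1-\gamma}.
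\end{equation}
This holds in the class (HG), and in the class (F) if $M\le4m+8$. In particular it holds for every $M$ when the coefficients are smooth, and it covers both numerical experiments in \cite{FST}. The source need not vanish outside the hull. If $M>4m+8$, we obtain the weaker modulus $\exp(-c|\log\eps|^{(4m+4)/(M-4)})$ in place of $\eps^\gamma$. We do not know whether \eqref{holder} holds in that range.

Two natural strengthenings of \eqref{holder} are false, as shown in Section \ref{sec:sharp}. One cannot take $\gamma=1$, even for smooth attenuation without scattering. Moreover, in a smooth medium no H\"older estimate holds on any open subset of $\OM^-$. In the whole domain we prove a logarithmic estimate, Theorem \ref{thm:log}, whose rate is optimal.

With data on the entire boundary, Lipschitz stability for generic media is due to Stefanov and Uhlmann \cite{SU}, and kernels of finite Fourier content are treated in \cite{FSTfull,BM}. With partial data and generic media, Hubenthal \cite{Hub} recovers the visible singularities, and also sources supported a priori in the visible set. For $a=k=0$, a stable inversion in the convex hull of an arc was found by Noo, Defrise, Clackdoyle and Kudo \cite{NDCK}. For $k=0$, Rullg\aa rd \cite{Rul} proved stability from $180^\circ$ data, where every singularity of $f$ is visible. Logarithmic estimates for local Radon transforms appear in \cite{CDR,AB}. We know of no earlier H\"older estimate for \eqref{RTE} that allows both invisible singularities and coefficients that are not analytic in $z$.

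The proof uses the boundary condition on the unmeasured part of the boundary. We split $u$ into a part that is analytic in the angle and a part that solves the equation without source or scattering. Continuation of the data shows that, in the hull, the second part is essentially a high frequency wave traveling away from $\Lambda$. Its directions fill less than a half circle, so the fact that $u_0$ is real controls it in terms of the first part. A Carleman estimate then controls the first part in terms of the second.

\section{A splitting based on $A$-analytic theory}\label{sec:split}

Until Section \ref{sec:sharp} we normalize
\[
\|f\|_{L^2(\OM)}=1,\qquad \|g\|\le\eps,\qquad 0<\eps<1/2 .
\]
Then $\|u\|_{L^2(\OM\times\sph)}\le C$, and the stability estimates use well posedness only through this bound. Positive constants $C,c$ may depend on the geometry and the medium. They never depend on $f$, on the index $n$, or on the parameters $\eps,\eta,\sigma,\tau,R,T$. We fix radii $\rho_0<\rho_1<\dots<\rho_{12}<1$, and a disc $\BB$ containing the $1$-neighborhood of $\OM$.

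Write $\bt=(\cos\theta,\sin\theta)$, $\bt^\perp=(-\sin\theta,\cos\theta)$ and $\lambda=e^{i\theta}$, so that $\bt\cdot\nabla=\lambda\del+\lambda^{-1}\dba$. To a function $Y=\sum Y_n(z)\lambda^n$ we associate the sequence $\bY=(Y_0,Y_{-1},\dots)$. For a function $q$ and a power series $Z=\sum_{n\ge0}Z_n\kappa^n$, put
\[
\langle Y,q\rangle=\int_\sph Y(\cdot,\bt)q(\lambda)\,d\bt,\qquad \langle\bY,Z\rangle=\sum_{n\ge0}Y_{-n}Z_n .
\]
The left shift $\cL$ is the transpose of multiplication by $\kappa$. We set $K\bY=(k_{-n}Y_{-n})_{n\ge0}$, and we let
\[
\cD=\dba+\cL^2\del
\]
be the operator whose null solutions are Bukhgeim's $A$-analytic maps \cite{Buk}. The zeroth mode of \eqref{RTE} reads
\begin{equation}\label{source}
f=2\re\del u_{-1}+(a-k_0)u_0 .
\end{equation}
To estimate $f$ in $H^{-1}$, it therefore suffices to estimate $u_0$ and $u_{-1}$ in $L^2$.

For $l\in\mathbb Z$ let $I_l\phi(z)=\int_\sph\int_0^\infty\lambda^l\phi(z-r\bt)\,dr\,d\bt$. This is a convolution whose kernel has modulus $1/(2\pi|z|)$. Since the Bessel functions satisfy $\int_0^\infty J_l=1$ for $l\ge0$, it is the Fourier multiplier
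\begin{equation}\label{symbol}
\pm S_0(\xi)^l/|\xi|,\qquad S_0(\xi)=-i(\xi_1+i\xi_2)/|\xi|,
\end{equation}
with the minus sign exactly when $l$ is negative and odd. Hence $I_l:L^2(\OM)\to H^1(\BB)$ is bounded uniformly in $l$, and
\begin{equation}\label{telescope}
2\dba I_{-1}=\mathrm{Id},\qquad \dba I_{-l-2}+\del I_{-l}=0\quad(l\ge1\text{ odd}).
\end{equation}

We use the standard integrating factor \cite{Nat,Nov,FST} in the form
\[
h(z,\kappa)=2\sum_{j\ge1\text{ odd}}(Da)_j\kappa^j=-2\sum_{j\ge1\text{ odd}}\kappa^jI_{-j}a,\qquad|\kappa|\le1 .
\]
By \eqref{telescope}, $(\dba+\kappa^2\del)h=-\kappa a$. As we only work in $\BB$, we multiply $h$ by a smooth cutoff in $z$ that equals one near $\overline\BB$. Write $e^{-h}=\sum\alpha_j\kappa^j$ and $e^h=\sum\beta_j\kappa^j$. Then $\alpha_0=\beta_0=1$, the other coefficients are continuous with compact support, and \eqref{condA} gives
\begin{equation}\label{wiener}
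\sum_{j\ge0}(1+j)^\mu\big(\|\alpha_j\|_\infty+\|\beta_j\|_\infty\big)<\infty .
\end{equation}
For $|\kappa|<1$ the equation for $h$ is elliptic, so $\|\beta_j\|_{W^{1,4}(\BB)}\le C\rho_1^{-j}$. On sequences, $e^{\pm h}$ stands for $e^{\pm h(z,\cL)}$.

Condition \eqref{condA} is linear in $a$. It holds for $a\in W^{2,\infty}$, since then $(Da)_j=O(j^{-2})$. It also holds for the indicator function of the unit disc. Indeed, for $|z|<1$ the odd part of $Da$ is $-z\cdot\bt$. For $|z|\ge1$, $Da$ equals $2\sqrt{1-(z\cdot\bt^\perp)^2}$ on its support, so it is concave in $\theta$ there and $\frac12$-H\"older, uniformly for $z\in\BB$. Its second differences of step $t$ are thus $O(t^{3/2})$ in $L^1$, and $(Da)_j=O(j^{-3/2})$.

Let $F=f+\int_\sph ku\,d\bt'$ in $\OM$, and $F=0$ outside. We extend $u$ to the plane as the solution of $(\bt\cdot\nabla+a)u=F$ that vanishes on each line until the line enters $\OM$. With $v=e^{-h}u$ and $G=e^{-h}F$, we have $\bt\cdot\nabla v=G$ in $\BB$, and
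\begin{equation}\label{Gbound}
\sum_{j\in\mathbb Z}\max(1,\rho_1^{\,j})\,\|G_j\|_{L^2}\le C .
\end{equation}
Call an oriented line \emph{measured} if it leaves $\OM$ through $\Lambda$ or misses $\OM$. The line integral $XG(s,\bt)=\int G(s\bt^\perp+r\bt,\bt)\,dr$ equals $e^{-h}u$ at the exit point. Its $L^2$ norm is therefore at most $C$ over all lines, and at most $C\eps$ over the measured lines. For a bounded function $\varphi$ on $\mathbb R$ let
\[
V[\varphi](z,\bt)=\frac1{2\pi}\int\varphi(\sigma)e^{i\sigma z\cdot\bt^\perp}\widehat G(\sigma\bt^\perp,\bt)\,d\sigma,
\]
where the hat is the Fourier transform in $z$. This is $XG$, filtered in $s$ by the multiplier $\varphi$ and evaluated at $s=z\cdot\bt^\perp$. In particular it is constant along lines.

\begin{lemma}\label{lem:split}
Let $\psi_{-n}=2\sum_{l\ge1\text{ odd}}I_{-l}G_{-n-l}$ for $n\ge0$, and let $\bp=e^h\bpsi$. Then, in $\BB$,
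\begin{gather}
v_{-n}=\psi_{-n}+V[1_{\sigma>0}]_{-n},\label{split}\\
\cD\bpsi=1_\OM e^{-h}\cL K\bu,\qquad (\cD+a\cL)\bp=1_\OM\cL K\bu,\label{eqp}\\
\|\psi_{-n}\|_{H^1(\BB)}\le C\sum_{j>n}\|k_{-j}u_{-j}\|_{L^2(\OM)}\le C\rho_0^n,\qquad\|p_{-n}\|_{H^1(\BB)}\le C\rho_0^n .\label{psibound}
\end{gather}
\end{lemma}

\begin{proof}
Integrating along lines gives $v_{-n}=\sum_jI_{j+n}G_j$. By \eqref{symbol}, subtracting $\psi_{-n}$ leaves the function with Fourier transform $|\xi|^{-1}\sum_jS_0^{j+n}\widehat G_j$. In the polar coordinates $\xi=\sigma\bt^\perp$ one has $S_0=\lambda$, which gives \eqref{split}. The bounds \eqref{psibound} follow from $G_{-n}=1_\OM\sum_j\alpha_jk_{-n-j}u_{-n-j}$ for $n\ge1$ and from the bounds on $I_l,\alpha_j,\beta_j$. Finally, \eqref{telescope} gives $\cD\bpsi=\cL\mathbf G$, and the equation for $h$ gives $(\cD+a\cL)e^h\bpsi=e^h\cD\bpsi$.
\end{proof}

\section{Continuation of the data and a logarithmic estimate in $\OM$}

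Fix $\delta>0$ with $\OM_{2\delta}\ne\emptyset$. Let $z\in\del\OM\setminus\Lambda$ and $\nu(z)\cdot\bt\ge0$. By strict convexity, the ray $z+\mathbb R_+\bt$ misses $\overline{\OM_\delta}$. If $\sin\theta\ge0$, so does the opposite ray, which lies in $\{y\le0\}$. These pairs $(z,\bt)$ form a compact set. Hence there are $0<d_0<1$ and a closed arc $J$ of the open lower semicircle such that the $d_0$-neighborhood $\cN$ of $\OM_\delta$ has two properties.
\begin{itemize}
\item[(G1)] A segment from $\OM$ to $\cN\setminus\overline\OM$ crosses the boundary in $\Lambda$. In particular,
$\|u\|_{L^2((\cN\setminus\OM)\times\sph)}\le C\eps$.
\item[(G2)] An oriented line with direction outside $J$ that passes within distance $d_0$ of $\cN$ is measured.
\end{itemize}

The next result shows that the data controls the low frequencies in \eqref{split}. Continuation in the direction variable was used by Novikov \cite{Nov} for limited angle data. Here we continue in the position of a vertex that moves on a line.

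\begin{prop}\label{prop:low}
If $|\varphi|\le1$ and $\supp\varphi\subset[-R,R]$ with $R\ge1$, then
\[
\|V[\varphi]_{-n}\|_{L^\infty(\BB)}\le Ce^{CR}\eps^c,\qquad n\ge0 .
\]
\end{prop}

\begin{proof}
It suffices to bound by $Ce^{C|\sigma|}\eps^c$, for $z_0\in\BB$, the integral
\begin{equation}\label{moment}
\int_\OM\int_0^{2\pi}G(z,\lambda)\lambda^ne^{i\sigma(z_0-z)\cdot\bt^\perp}\,d\theta\,dz .
\end{equation}
Take $z_*\in\cN\setminus\overline\OM$. By convexity there is a unit vector $\mathbf b$ with $\det(\mathbf b,z_*-z)\ge c$ on $\OM$. Let $\theta(z,t)$ be the argument of $\mathbf b\cos t+(z_*-z)\sin t$. Then
\[
\del_t\theta=\frac{\det(\mathbf b,z_*-z)}{|\mathbf b\cos t+(z_*-z)\sin t|^2}\ge c,
\]
and $t\mapsto\theta(z,t)$ is a diffeomorphism of the circle. Thus \eqref{moment} equals $\int_0^{2\pi}Q(t)\,dt$, where
\[
Q(t)=\int_\OM\Big[G(z,\lambda)\lambda^ne^{i\sigma(z_0-z)\cdot\bt^\perp}\Big]_{\theta=\theta(z,t)}\del_t\theta(z,t)\,dz .
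\]
For some $t_0>0$, the function $\theta(z,\cdot)$ extends holomorphically to $0\le\im t\le t_0$, with $\rho_1\le|e^{i\theta}|\le1$ there. By \eqref{Gbound}, $Q$ is holomorphic and periodic in this strip, continuous up to its boundary, and bounded by $Ce^{C|\sigma|}$.

For real $t$ in a small interval $I$ about $\pi/2$, the point $z_t=z_*+\mathbf b\cot t$ lies in $\cN\setminus\overline\OM$, and $\theta(z,t)$ is the direction from $z$ to $z_t$. Polar coordinates at $z_t$ give
\[
Q(t)=\int_{\det(\mathbf b,\bt)>0}XG(z_t\cdot\bt^\perp,\bt)\,\lambda^ne^{i\sigma(z_0-z_t)\cdot\bt^\perp}\,\frac{\det(\mathbf b,\bt)}{\sin^2t}\,d\theta .
\]
The last factor is $|\del_t(z_t\cdot\bt^\perp)|$, and the lines that occur are measured by (G1). Hence $\int_I|Q|\le C\eps$, and $|Q|\le C\eps$ on a subset of $I$ of measure at least $|I|/2$. Seen from the line $\im t=t_0/2$, this subset and its translates by $2\pi\mathbb Z$ have harmonic measure at least $c$. The two constants theorem gives $|Q|\le Ce^{C|\sigma|}\eps^c$ on that line, and we move the integral of $Q$ there.
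\end{proof}

\begin{theorem}\label{thm:log}
Assume \eqref{kernel} and \eqref{condA}. If $\|g\|\le\eps\|f\|_{L^2(\OM)}$ with $0<\eps<1/2$, then
\[
\|f\|_{H^{-1}(\OM)}\le C|\log\eps|^{-1}\|f\|_{L^2(\OM)} .
\]
\end{theorem}

\begin{proof}
We may assume that $\eps$ is small. The proof of Lemma \ref{lem:split} shows that
\[
\|V[1_{\sigma>R}]_{-n}\|_{L^2}\le R^{-1}\sum_j\|G_j\|_{L^2}.
\]
Take $R=c|\log\eps|$ with $c$ small. Proposition \ref{prop:low} then gives $\|v_{-n}-\psi_{-n}\|_{L^2(\OM)}\le C/R$ for all $n\ge0$. Let $m_n=\sup_{j\ge n}\|u_{-j}\|_{L^2(\OM)}$. From $\bu=e^h\bv$ and \eqref{psibound},
\[
m_n\le C/R+C\sum_{j>n}\rho_0^jm_j .
\]
For one large fixed $n$ the sum is absorbed on the left. Downward induction gives $m_0\le C/R$, and \eqref{source} completes the proof.
\end{proof}

\section{The unmeasured radiation in the convex hull}\label{sec:wave}

In the class (HG) we shall proceed layer by layer, so we allow part of the hull to be under control already. Fix $0<d<\min(d_0,\delta)$ and a level $y_1$ with $2\delta\le y_1\le y_{\max}:=\sup_\OM y$. Suppose that
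\begin{equation}\label{ind}
\eps\le\eta,\qquad\|u_{-n}\|_{L^2(\OM_{y_1})}\le(1+n)^\mu\eta\quad(n\ge0).
\end{equation}
For $y_1=y_{\max}$ this holds with $\eta=\eps$. We take $\eta$ small and put
\[
R=c_0|\log\eta|,\qquad U=(\cN\setminus\OM)\cup\OM_{y_1},
\]
where the small constant $c_0$ is chosen in the next proof. Fix $C_J$ with $(C_J-1)|\sin\theta|\ge3$ on $J$, and define
\[
\varphi_R(\sigma)=(\pi R)^{-1/2}\int_{-\infty}^{\sigma-C_JR}e^{-t^2/R}\,dt,\qquad W=1_J(\lambda)\,V[\varphi_R].
\]
Then $\bt\cdot\nabla W=0$ and $\|W\|_{L^2(\BB\times\sph)}\le C$.

\begin{lemma}\label{lem:W}
For $n\ge0$,
\begin{gather}
\|v_{-n}-\psi_{-n}-W_{-n}\|_{L^2(\cN)}\le Ce^{-cR},\label{approx}\\
\|\psi_{-n}\|_{L^2(U)}+\|p_{-n}\|_{L^2(U)}\le Ce^{-cR}\rho_1^n .\label{psmall}
\end{gather}
Moreover, uniformly for $\kappa$ in any fixed compact subset of $\mathbb C\setminus J$,
\begin{equation}\label{Wsmall}
\|\langle W,\lambda^n(\kappa-\lambda)^{-1}\rangle\|_{L^2(U)}\le C(1+n)e^{-cR}.
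\end{equation}
\end{lemma}

\begin{proof}
By \eqref{split}, the function in \eqref{approx} is the $(-n)$th mode of
\[
V[1_{\sigma>0}-\varphi_R]+(1-1_J)V[\varphi_R].
\]
In the first term, the multiplier has modulus at most $e^{-R}$ for $|\sigma|\ge(C_J+1)R$. The remaining frequencies contribute at most $Ce^{CR}\eps^c$ by Proposition \ref{prop:low}, and this is $O(e^{-R})$ if $c_0$ is small. For the second term, note that the convolution kernel of $\varphi_R$ is bounded by $e^{-Rs^2/4}/|s|$ for $s\ne0$. By (G2), the unmeasured lines contribute $O(e^{-cR})$ on $\cN$. The measured lines contribute $O(\eps)$. This proves \eqref{approx}.

Next consider the $L^2(U)$-valued function
\[
\mathcal F_n(\kappa)=\langle W,\lambda^n(\kappa-\lambda)^{-1}\rangle+\sum_{j\ge0}\psi_{-n-j}\kappa^{-j-1}.
\]
It is holomorphic on the connected set $\{|\kappa|>\rho_0\}\setminus J$, and locally bounded there uniformly in $n$ and $R$. For $|\kappa|\ge2$ it equals $\sum_j(W_{-n-j}+\psi_{-n-j})\kappa^{-j-1}$. By (G1), \eqref{ind}, \eqref{wiener} and \eqref{approx}, its norm there is at most $C(1+n)e^{-cR}$. Since $\log\|\mathcal F_n\|$ is subharmonic, the same bound, with a smaller $c$, holds on each compact subset of the domain.

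If $q$ is holomorphic near $J$, integrate $q\mathcal F_n/(2\pi i)$ over a contour close to $J$. The series contributes nothing, and the result is $\langle W,\lambda^nq\rangle$. Taking $q(\lambda)=(\kappa-\lambda)^{-1}$ gives \eqref{Wsmall}. Taking $q=1$ and using \eqref{approx} again gives $\|\psi_{-n}\|_{L^2(U)}\le C(1+n)e^{-cR}$. A weighted geometric mean of this bound and \eqref{psibound} gives \eqref{psmall} for $\bpsi$, and then for $\bp=e^h\bpsi$.
\end{proof}

We now localize. Let $\chi$ be a smooth cutoff that equals one near $\overline\OM\cap\{\delta\le y\le y_1\}$, is supported in the $d$-neighborhood of this set, and satisfies
\[
0\le\chi\le1,\qquad|\nabla\chi|\le C,\qquad\int_{|\xi_1|\ge R}|\widehat\chi|\,d\xi\le Ce^{-cR}.
\]
This is an Ehrenpreis cutoff. It is obtained by convolving a fixed cutoff in $x$ with $l=\lfloor cR\rfloor$ normalized indicator functions of centered intervals of length $d/(4l)$. Note that $\supp\nabla\chi\subset U\cup\{y\le\delta\}$.

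On $J$, the part of $W$ with $\sigma\ge(C_J-1)R$ has $x$-frequency $\xi_1=-\sigma\sin\theta\ge3R$. The rest is $O(e^{-R})$ in $L^2$ on horizontal strips of bounded width. Consequently
\begin{equation}\label{freq}
\|1_{\xi_1<2R}\,\widehat{\chi W}\|_{L^2(\mathbb R^2\times\sph)}\le Ce^{-cR}.
\end{equation}

Let $\|\phi\|_\tau=\|e^{\tau(y-\delta)}\phi\|_{L^2(\mathbb R^2)}$. In this section $0\le\tau\le c_1R$. We take $c_1\le1/2$ so small that $e^{\tau(y-\delta)}e^{-cR}\le1$ on $\cN$ for each of the finitely many constants $c$ that occur here. Put
\[
\bP=\chi\bp,\qquad\bPsi=\chi\bpsi,\qquad w=\chi e^hW .
\]
By \eqref{approx},
\begin{equation}\label{uPw}
\|\chi u_{-n}-P_{-n}-w_{-n}\|_\tau\le C .
\end{equation}
Multiplying \eqref{eqp} by $\chi$, we obtain
\begin{equation}\label{system}
\begin{gathered}
\cD\bP=-a\cL\bP+\cL K(\bP+\bw)+\mathbf e,\qquad
\cD\bPsi=e^{-h}\cL K(\bP+\bw)+\mathbf e',\\
\|e_{-n}\|_\tau+\|e'_{-n}\|_\tau\le C\rho_1^n .
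\end{gathered}
\end{equation}
Indeed, the terms containing $\nabla\chi$ are estimated by \eqref{psmall} on $U$, and by \eqref{psibound} on $\{y\le\delta\}$, where the weight is at most one. The other error is $\cL K(\chi1_\OM\bu-\bP-\bw)$, which is estimated by \eqref{kernel}, \eqref{uPw} and (G1).

Let $\Op(b)$ denote the Fourier multiplier with symbol $b(\xi)$, and let $\Pi_t=\Op(1_{|\xi_1|\ge t})$. The projection $\Pi_t$ commutes with functions of $y$ and with complex conjugation. Fix a simple closed contour $\cC$ around $J$ in the half disc $\{\im\kappa<0,\ \rho_0|\kappa|<\rho_1\}$. The following estimate is the point where we use that $J$ is shorter than a half circle.

\begin{prop}\label{prop:wave}
Let $q=1$, or $q(\lambda)=(\kappa-\lambda)^{-1}$ with $\kappa\in\cC$. For $R$ large and $1\le\tau\le c_1R$,
\[
\|\langle w,\lambda^nq\rangle\|_\tau\le C\|\Pi_RP_0\|_\tau+C(1+n)^\mu,\qquad n\ge0 .
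\]
\end{prop}

\begin{proof}
Put $Y=e^{\tau(y-\delta)}\chi W$, $E=e^{\tau(y-\delta)}(\bt\cdot\nabla\chi)W$, and
\begin{equation}\label{zeta}
\zeta_+=\xi_1-\tau+i\xi_2,\qquad\zeta_-=\xi_1+\tau-i\xi_2 .
\end{equation}
Since $\bt\cdot\nabla W=0$, we have $b\widehat Y=\widehat E$, where $b=i\xi\cdot\bt-\tau\sin\theta$. For $\xi_1\ge R$,
\[
b=\frac{i\zeta_-}{2\lambda}(\lambda-S)(\lambda+S),\qquad S(\xi)=-i\sqrt{\zeta_+}\big/\sqrt{\zeta_-},
\]
with principal square roots. There $|S|\le1$, $\im S<0$ and $|\nabla S|\le C/R$. Fix a neighborhood $O$ of $J$ whose closure lies inside $\cC$. Let
\[
\Sigma=\{\xi:\ \xi_1\ge2R,\ S(\xi)\in O\},\qquad\widehat\Phi=1_\Sigma\widehat Y_0 .
\]
We claim that
\begin{equation}\label{claim}
\|\langle Y,\lambda^nq\rangle-\Op(S^nq(S))\Phi\|_{L^2}\le C(1+n)^\mu .
\end{equation}

The frequencies $\xi_1<2R$ contribute $O(1)$ by \eqref{freq}. For $\xi_1\ge2R$, the Fourier transform of the difference is $\langle\widehat E,H\rangle$, where
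\[
H(\xi,\lambda)=\frac{\lambda^nq(\lambda)-1_\Sigma S^nq(S)}{b(\xi,\lambda)} .
\]
On $J$ we have $|b|\ge\tau|\sin\theta|\ge c$, so $|H|\le C$. Hence the part of $E$ in $\{y\le\delta\}$ contributes $O(1)$. The remaining part $E'$, which lives in $U$, contributes at most $Ce^{C\tau}$.

There is a second bound for $E'$. Near $J$ we have $|\lambda+S|\ge c$, and also $|\lambda-S|\ge c$ if $\xi\notin\Sigma$. If $\xi\in\Sigma$, we use
\[
\frac{\lambda^nq(\lambda)-S^nq(S)}{\lambda-S}=q(\lambda)\sum_{j<n}\lambda^jS^{n-1-j}+S^n\,\frac{q(\lambda)-q(S)}{\lambda-S}.
\]
In both cases $H=\sum_{j\le n}\lambda^jH_j(\xi,\lambda)$, where the $H_j$ are holomorphic in $\lambda$ and uniformly bounded on a fixed neighborhood of $J$. Write $\bt\cdot\nabla\chi=\lambda\del\chi+\lambda^{-1}\dba\chi$, and represent $\lambda^{\pm1}H_j$ by Cauchy's formula on a fixed contour in that neighborhood. Plancherel's theorem and \eqref{Wsmall} then bound the contribution of $E'$ by $C(1+n)^2e^{C\tau-cR}$. The smaller of the two bounds is at most $C(1+n)^\mu e^{C\tau-c\mu R/2}$. For small $c_1$ this proves \eqref{claim}.

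Since $e^{\tau(y-\delta)}\langle w,\lambda^nq\rangle=\sum_j\beta_j\langle Y,\lambda^{n+j}q\rangle$, it follows from \eqref{claim} and \eqref{wiener} that
\[
\|\langle w,\lambda^nq\rangle\|_\tau\le C\|\Phi\|_{L^2}+C(1+n)^\mu,\qquad
\|e^{\tau(y-\delta)}w_0-\Theta\|_{L^2}\le C,
\]
where $\Theta=\sum_j\beta_j\Op(S^j)\Phi$. It remains to estimate $\Phi$.

Let $\varphi(\xi_1)$ be zero for $\xi_1\le R$, one for $\xi_1\ge2R$, and linear in between. For fixed $l$ and $j$, the commutator $[\Op(\varphi S^l),\beta_j]$ tends to zero in operator norm as $R\to\infty$, uniformly in $\tau$. To see this for $j\ge1$, approximate $\beta_j$ uniformly by a test function $\beta$. The commutator with $\beta$ has norm at most $\operatorname{Lip}(\varphi S^l)\,\||\xi|\widehat\beta\|_{L^1}=O(1/R)$. The original commutators also have norm at most $2\|\beta_j\|_\infty$, so dominated convergence applies to their sums. Using $e^{-h}e^h=1$, we get
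\[
\Big\|\sum_l\alpha_l\Op(\varphi S^l)\Theta-\Phi\Big\|_{L^2}=o(1)\|\Phi\|_{L^2}.
\]
The complex conjugate of $\Op(S^j)\Phi$ has spectrum in $\{\xi_1\le-2R\}$. The same argument therefore gives $\|\Op(\varphi)\overline\Theta\|_{L^2}=o(1)\|\Phi\|_{L^2}$. For large $R$ we conclude that
\[
\|\Phi\|_{L^2}\le C\|\Op(\varphi)(\Theta-\overline\Theta)\|_{L^2}\le C\|\Pi_R\im w_0\|_\tau+C .
\]
Finally, $u_0$ is real, so \eqref{uPw} gives $\|\im w_0+\im P_0\|_\tau\le C$.
\end{proof}

\section{Carleman estimates for the Bukhgeim--Beltrami operator}\label{sec:carleman}

We now need a strictly convex weight. For $T\ge1$ put
\[
y_2=y_1+2d,\qquad\omega(y)=\Big(\frac{y_2-\delta}{y_2-y}\Big)^T,\qquad\|\phi\|_\omega=\|\omega\phi\|_{L^2}.
\]
All functions below vanish for $y>y_2-d$. If $\varpi$ is the Gamma distribution with shape $2T$ and rate $2(y_2-\delta)$, then
\begin{equation}\label{gamma}
\omega(y)^2=\int_0^\infty e^{2\tau(y-\delta)}\,d\varpi(\tau).
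\end{equation}
For $y\le y_2-d$, the range $\tau\le1$ contributes at most $C$. The range $\tau\ge c_1R$ contributes at most $e^{-c_1dR}\omega(y_2-d/2)^2$. From now on we assume $1\le T\le c_2R$, with $c_2$ so small that this is at most one. Then
\begin{equation}\label{transfer}
\|\phi\|_\omega^2\le C\|\phi\|_{L^2}^2+\int_1^{c_1R}\|\phi\|_\tau^2\,d\varpi(\tau).
\end{equation}
The quantities estimated in \eqref{uPw}, \eqref{system} and Proposition \ref{prop:wave} satisfy the required unweighted bounds. By \eqref{gamma} and \eqref{transfer}, \emph{these three estimates also hold with $\|\cdot\|_\omega$ in place of $\|\cdot\|_\tau$.}

Call a sequence $\bY$ \emph{admissible} if it is supported in $\supp\chi$ and $\|Y_{-n}\|_{H^1}=O(\rho_0^n)$. The sequences $\bP$ and $\bPsi$ and their shifts are admissible. For sequences we write $\|\mathbf r\|_\omega^2=\sum_n\rho_{12}^{-2n}\|r_{-n}\|_\omega^2$. In the class (HG) we set $m=0$.

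\begin{lemma}\label{lem:ell}
If $c_1$ is small enough, every admissible $\bY$ satisfies
\begin{align}
\|\del Y_0\|_\omega&\le C\|\cD\bY\|_\omega+CT\|\im Y_0\|_\omega,\label{ell1}\\
\|\Pi_tY_0\|_\omega&\le CR^{-1}\|\Pi_t\cD\bY\|_\omega+C\|Y_0\|_{L^2},\qquad t\ge2^{-m}R .\label{ell2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathbf r=\cD\bY$ and $\tau>0$. Here a hat denotes the Fourier transform after multiplication by $e^{\tau(y-\delta)}$. With the notation \eqref{zeta},
\[
\zeta_+\widehat Y_{-n}+\zeta_-\widehat Y_{-n-2}=-2i\,\widehat r_{-n}.
\]
There is $C_0$ such that $\rho_{12}|\zeta_-|\le|\zeta_+|$ whenever $\xi_1\le0$ or $|\xi|\ge C_0\tau$. In this region we can sum the recursion, which gives
\[
(|\xi|+\tau)|\widehat Y_0|\le C\sum_j\rho_{12}^{-j}|\widehat r_{-2j}|\le C\Big(\sum_n\rho_{12}^{-2n}|\widehat r_{-n}|^2\Big)^{1/2}.
\]
If $C_0c_1\le2^{-m}$, this and \eqref{transfer} prove \eqref{ell2}. On the remaining half disc we use $|\zeta_-|\le C\tau$ and $|\widehat Y_0(\xi)|\le|\widehat Y_0(-\xi)|+2|\widehat{\im Y_0}(\xi)|$. Thus, for all $\tau>0$,
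\[
\|\del Y_0\|_\tau^2\le C\sum_n\rho_{12}^{-2n}\|r_{-n}\|_\tau^2+C\tau^2\|\im Y_0\|_\tau^2 .
\]
To obtain \eqref{ell1}, integrate against $\varpi$ and use $\int\tau^2e^{2\tau(y-\delta)}d\varpi=\frac14(\omega^2)''\le CT^2\omega^2$.
\end{proof}

The next lemma is the usual commutator argument, applied to an operator that is almost normal. Put $c_*=(1-\rho_{12}^2)/4$.

\begin{lemma}\label{lem:carl}
Let $B$ be an operator on a Hilbert space with $\|B\|\le\rho_{12}$, and let $A=(I+B)(I-B)^{-1}$. Suppose that $\|[A^*,A]\|\le c_*^2/(2T)$. Then every $H^1$ function $Q$ with values in this space and support in $\supp\chi$ satisfies
\[
T^{1/2}\|Q\|_\omega+T^{-1/2}\|\del_xQ\|_\omega\le C\|(\dba+B\del)Q\|_\omega .
\]
\end{lemma}

\begin{proof}
We have $2(\dba+B\del)=i(I-B)(\del_y-iA\del_x)$. Write $A=A_1+iA_2$ with $A_1,A_2$ self-adjoint. The identity $\re((I+B)\phi,(I-B)\phi)=|\phi|^2-|B\phi|^2$ shows that $A_1\ge c_*$.

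Let $Z(y)$ be the Fourier transform of $\omega Q$ in $x$, at frequency $\xi_1$. Let $\ell=\omega'/\omega=T/(y_2-y)$, so that $\ell'=\ell^2/T$. The operator $\del_y-iA\del_x$ becomes $\mathcal S+\mathcal K$, where $\mathcal S=\xi_1A_1-\ell$ is symmetric and $\mathcal K=\del_y+i\xi_1A_2$ is antisymmetric. Their commutator is $\ell'+\frac12\xi_1^2[A^*,A]$. With norms in $L^2(dy)$,
\[
\|(\mathcal S+\mathcal K)Z\|^2\ge\|\mathcal SZ\|^2+\frac1T\|\ell Z\|^2-\frac{c_*^2\xi_1^2}{4T}\|Z\|^2 .
\]
Since $c_*|\xi_1|\|Z\|\le\|\mathcal SZ\|+\|\ell Z\|$, the right hand side is at least $\frac12\|\mathcal SZ\|^2+\frac1{2T}\|\ell Z\|^2$. As $\ell\ge cT$ on the support, this is at least $c(T+\xi_1^2/T)\|Z\|^2$. Now integrate in $\xi_1$.
\end{proof}

For finite Fourier content, the case $B=0$ suffices. For (HG) we need a norm on infinite sequences that is compatible with scattering. Weights in the angular frequency were used for ray transforms by Paternain and Salo \cite{PS}. Our weight is placed on the dual variable $\kappa$, and it equals one in the lower half plane, which contains $J$.

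Let $L$ be a large constant, fixed in the next proof, that depends only on $\rho_{12}$. For $2\le i\le11$, let $\cA_i$ be the space of holomorphic functions on $\{|\kappa|<\rho_i\}$ with norm
\[
\|Z\|_{\cA_i}^2=\int_{|\kappa|<\rho_i}|Z(\kappa)|^2e^{-2LT(\im\kappa)_+^2}\,dA(\kappa).
\]
Define
\[
|\bY(z)|_i=\sup\{|\langle\bY(z),Z\rangle|:\|Z\|_{\cA_i}\le1\},\qquad\nn{\bY}_i=\big\||\bY|_i\big\|_\omega .
\]
These norms decrease with $i$. The operators $\cL$ and $e^{\pm h}$ are bounded in them uniformly in $T$, being transposes of multiplications by bounded holomorphic functions. Testing with $\kappa^n$, and estimating the Taylor coefficients of $Z$, gives
\begin{equation}\label{compare}
|Y_{-n}|\le C\rho_i^n|\bY|_i,\qquad|\bY|_i\le Ce^{LT}\sum_n(1+n)\rho_i^{-n}|Y_{-n}| .
\end{equation}
In particular $\|\bY\|_\omega\le C\nn{\bY}_i$.

\begin{prop}\label{prop:carl}
For $2\le i\le10$ and admissible $\bY$,
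\[
\nn{\bY}_{i+1}\le CT^{-1/8}\big(\nn{\cD\bY}_i+T\|\im Y_0\|_\omega\big).
\]
\end{prop}

\begin{proof}
Let $\mathbf r=\cD\bY$, and let $\cE$ denote the expression in parentheses. By \eqref{ell1}, $\|\del Y_0\|_\omega\le C\cE$. We treat even and odd test functions separately.

\emph{Even modes.} For $|\kappa|=\rho:=(\rho_i+\rho_{i+1})/2$,
\[
(\dba+\kappa^2\del)\sum_jY_{-2j}\kappa^{-2j}=\sum_jr_{-2j}\kappa^{-2j}+\kappa^2\del Y_0 .
\]
Apply Lemma \ref{lem:carl} with the scalar $B=\kappa^2$, and then integrate against $\kappa^{2j}$ over the circle. This gives
\begin{equation}\label{even}
\|Y_{-2j}\|_\omega\le CT^{-1/2}\rho^{2j}\cE .
\end{equation}

\emph{Odd test functions.} Let $\Delta=\{|\kappa|<\rho_{i+1}\}$. Let $\mathcal O$ be the space of odd holomorphic functions in $L^2(\Delta,e^{-\phi})$, where $\phi=2LT(\im\kappa)^2$. Let $\mathcal M$ be multiplication on $\mathcal O$ by $A(\kappa)=(1+\kappa^2)/(1-\kappa^2)$. Then $\|\mathcal MZ\|^2-\|\mathcal M^*Z\|^2$ is the squared distance from $\overline AZ$ to the holomorphic functions.

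H\"ormander's estimate \cite[Lemma 4.4.1]{Hor} states that, if $\del_\kappa\del_{\bar\kappa}\phi\ge t>0$ on a disc, then $\del_{\bar\kappa}Z_1=Z_2$ has a solution with $\int|Z_1|^2e^{-\phi}\le\frac2t\int|Z_2|^2e^{-\phi}$. We apply it with $t=LT$ and $Z_2=\overline{A'}Z$. This gives
\[
\|[\mathcal M^*,\mathcal M]\|\le\frac2{LT}\sup_{|\kappa|\le\rho_{12}}|A'|^2 .
\]
We fix $L$ so that this is at most $c_*^2/(2T)$. Lemma \ref{lem:carl} then applies on the dual space $\mathcal O^*$, with $B$ the transpose of multiplication by $\kappa^2$.

Let $\vartheta$ be a fixed smooth function of $\sqrt T\im\kappa$ that vanishes for $\sqrt T\im\kappa\le-1$ and satisfies $\vartheta(\kappa)+\vartheta(-\kappa)=1$. For $Z\in\mathcal O$, the function $Z^\flat=Z\del_{\bar\kappa}\vartheta$ is odd and is supported in the strip $|\im\kappa|\le T^{-1/2}$. There all the weights are comparable to one, so $\|Z^\flat\|_{L^{4/3}(\Delta)}\le CT^{-1/8}T^{1/2}\|Z\|_{\mathcal O}$. Define
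\[
\cT Z(\kappa)=\vartheta(\kappa)Z(\kappa)-\frac1\pi\int_\Delta\frac{Z^\flat(t)}{\kappa-t}\,dA(t).
\]
This function is holomorphic in $\Delta$. The integral is even in $\kappa$, and by Young's inequality its $L^2(\Delta)$ norm is at most $C\|Z^\flat\|_{L^{4/3}}$. Using also $\int_\Delta Z^\flat=0$, we find
\begin{gather*}
\|\cT Z\|_{\cA_{i+1}}\le CT^{3/8}\|Z\|_{\mathcal O},\qquad\cT Z(\kappa)-\cT Z(-\kappa)=Z(\kappa),\\
\cT(\kappa^2Z)-\kappa^2\cT Z=\frac1\pi\int_\Delta tZ^\flat(t)\,dA(t)=:c(Z),\qquad|c(Z)|\le CT^{3/8}\|Z\|_{\mathcal O}.
\end{gather*}
Define $Q(z)\in\mathcal O^*$ by $Q(z)(Z)=\langle\bY(z),\cT Z\rangle$. Because $c(Z)$ is a constant function of $\kappa$,
\[
\big((\dba+B\del)Q\big)(Z)=\langle\mathbf r,\cT Z\rangle+c(Z)\,\del Y_0 .
\]
Lemma \ref{lem:carl} gives $\|Q\|_\omega\le CT^{-1/2}T^{3/8}\cE$.

\emph{General test functions.} Let $\|Z\|_{\cA_{i+1}}\le1$. Then $Z^o(\kappa)=Z(\kappa)-Z(-\kappa)$ has $\|Z^o\|_{\mathcal O}\le2$, and $Z-\cT Z^o$ is even. The unweighted $L^2$ norm of the latter is at most $CT^{3/8}$ on the lower half of $\Delta$, and hence, by symmetry, on all of $\Delta$. Therefore
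\[
|\bY|_{i+1}\le2|Q|_{\mathcal O^*}+CT^{3/8}\sum_j(1+j)\rho_{i+1}^{-2j}|Y_{-2j}| .
\]
Together with \eqref{even} and the bound on $Q$, this proves the proposition.
\end{proof}

\section{Stable determination of the source in $\OM^+$}

\begin{theorem}\label{main}
Let $\OM\subset\mathbb R^2$ be a bounded, strictly convex domain with $C^1$ boundary, and let $\Lambda=\del\OM\cap\{y>0\}$. Let $a$ and $k$ be real valued, satisfy \eqref{kernel} and \eqref{condA}, and make \eqref{RTE} well posed. For every $\delta>0$ there are $C,c>0$ and $\gamma\in(0,1)$ such that the following holds for all real $f\in L^2(\OM)$, with $g=u|_{\Lambda_+}$.

\noindent{\rm(i)} If the medium is of class {\rm(HG)}, or of class {\rm(F)} with $M\le4m+8$, then
\[
\|f\|_{H^{-1}(\OM_\delta)}\le C\|g\|^\gamma\|f\|_{L^2(\OM)}^{1-\gamma}.
\]
{\rm(ii)} If it is of class {\rm(F)} with $M>4m+8$, and $\|g\|\le\eps\|f\|_{L^2(\OM)}$ with $0<\eps<1/2$, then
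\[
\|f\|_{H^{-1}(\OM_\delta)}\le C\exp\Big(-c|\log\eps|^{\frac{4m+4}{M-4}}\Big)\|f\|_{L^2(\OM)} .
\]
\end{theorem}

\begin{proof}
Since $\delta$ is arbitrary, it suffices by \eqref{source} to estimate $u_0$ and $u_{-1}$ in $L^2(\OM_{2\delta})$. We may assume that $\eps$, and $\eta$ in \eqref{ind}, are small, because otherwise $\|u\|_{L^2}\le C$ gives the conclusions. Put
\[
N=1+\|\Pi_RP_0\|_\omega .
\]
Proposition \ref{prop:wave} and \eqref{uPw}, in the norm $\|\cdot\|_\omega$, give
\begin{equation}\label{wN}
\|w_{-n}\|_\omega\le C(1+n)^\mu N,\qquad\sup_{\kappa\in\cC}\|\langle w,(\kappa-\lambda)^{-1}\rangle\|_\omega+\|\im P_0\|_\omega\le CN .
\end{equation}
In each class we estimate $\bP$ in terms of $N$, and then close the argument with \eqref{ell2}.

\emph{Finite Fourier content.} Take $y_1=y_{\max}$ and $\eta=\eps$. By \eqref{psibound}, $P_{-n}=0$ for $n\ge M$. The first equation in \eqref{system} becomes
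\begin{equation}\label{finite}
\dba P_{-n}+\del P_{-n-2}=(k_{-n-1}-a)P_{-n-1}+k_{-n-1}w_{-n-1}+e_{-n},\qquad0\le n<M .
\end{equation}
The last two terms have norm at most $CN$. Let $t_j=\|P_{-M+j}\|_\omega+T^{-1}\|\del P_{-M+j}\|_\omega$, so that $t_{-1}=t_0=0$. Lemma \ref{lem:carl} with $B=0$, together with $\del=\del_x-\dba$, gives
\[
t_j\le CT^{-1/2}(Tt_{j-2}+t_{j-1}+N),\qquad1\le j\le M .
\]
By induction, $t_j\le CT^{(j-3)/4}N$. In particular,
\begin{equation}\label{descent}
\|P_{-n}\|_\omega\le CT^{(M-4)/4}N,\qquad n\ge1 .
\end{equation}

A function $b\in W^{m,\infty}$ is within $Ct^{-m}$, in the uniform norm, of a function with $x$-spectrum in $|\xi_1|\le t/2$. Hence $\|\Pi_t(b\phi)\|_\omega\le C\|\Pi_{t/2}\phi\|_\omega+Ct^{-m}\|\phi\|_\omega$. Apply \eqref{ell2} to the shifts of $\bP$, and use \eqref{finite} and \eqref{descent}. For $2^{-m}R\le t\le R$ this gives
\[
\max_{n\ge0}\|\Pi_tP_{-n}\|_\omega\le C+\frac CR\Big(N+R^{-m}T^{(M-4)/4}N+\max_{n\ge1}\|\Pi_{t/2}P_{-n}\|_\omega\Big).
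\]
We use this for $t=R,R/2,\dots,2^{-m}R$, and bound the last maximum by \eqref{descent}. The result is
\[
N\le C+C\big(R^{-1}+R^{-m-1}T^{(M-4)/4}\big)N .
\]
Take $T=c_3R$ if $M\le4m+8$, and $T=c_3R^{(4m+4)/(M-4)}$ otherwise, with $c_3\le c_2$ small. Then $N\le C$. By \eqref{uPw}, \eqref{wN} and the bounds on $t_j$,
\[
\|\chi u_0\|_\omega+\|\chi u_{-1}\|_\omega\le CT^M .
\]
On $\OM_{2\delta}$ we have $\chi=1$ and $\omega\ge e^{cT}$. Since $R=c_0|\log\eps|$, both assertions for the class (F) follow.

\emph{Henyey--Greenstein scattering.} The constant $L$ does not depend on $d$. We may therefore fix $d$ so small that $\delta\ge3de^{L+2}$. Assume \eqref{ind} at some level $y_1\ge2\delta$, and take $T=c_2R$.

At each point $z$, scattering acts on test functions by a dilation:
\[
\langle\cL K\bY,Z\rangle=\mu_{\rm s}\,\langle\bY,\sg\kappa Z(\sg\kappa)\rangle .
\]
Let $2\le i\le11$. The weight in $\cA_i$ does not increase along rays from the origin, and $\sg\le\rho_0$. A change of variables gives $\|\sg\kappa Z(\sg\kappa)\|_{\cA_{11}}\le\|Z\|_{\cA_i}$, so $\nn{\cL K\bP}_i\le C\nn{\bP}_{11}$.

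For $\kappa\in\cC$ and $\sg>0$, the disc of radius $c\sg$ about $\sg\kappa$ lies in the lower half of $\{|\kappa|<\rho_i\}$, where the weight is one. By the mean value property, $|\sg Z(\sg\kappa)|\le C\|Z\|_{\cA_i}$ on $\cC$. Cauchy's formula gives
\[
|\cL K\bw|_i\le C\int_\cC|\langle w,(\kappa-\lambda)^{-1}\rangle|\,|d\kappa|,
\]
so $\nn{\cL K\bw}_i\le CN$ by \eqref{wN}. By \eqref{compare}, the errors in \eqref{system} satisfy $\nn{\mathbf e}_i+\nn{\mathbf e'}_i\le Ce^{LT}$.

Write $N_i=\nn{\bP}_i$, which is finite, and $\cE_0=T^{7/8}N+e^{LT}$. We have shown that
\begin{equation}\label{rhs}
\nn{\cD\bP}_i\le C(N_i+N+e^{LT}),\qquad\nn{\cD\bPsi}_2\le C(N_{11}+N+e^{LT}).
\end{equation}
Proposition \ref{prop:carl} applied to $\bP$, together with \eqref{wN}, gives $N_{i+1}\le CT^{-1/8}N_i+C\cE_0$. After eight steps,
\[
N_{11}\le CT^{-1}N_3+C\cE_0 .
\]
Next apply Proposition \ref{prop:carl} to $\bPsi=e^{-h}\bP$, whose equation has no attenuation term. Since $\|\Psi_0\|_\omega\le CN_{11}$,
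\[
N_3\le C\nn{\bPsi}_3\le CT^{7/8}N_{11}+C\cE_0 .
\]
For large $T$ the last two inequalities give $N_{11}\le C\cE_0$. Then \eqref{ell2} and \eqref{rhs} yield
\[
N\le C+CR^{-1}\big(T^{7/8}N+e^{LT}\big).
\]
As $T^{7/8}/R\to0$, we get $N\le Ce^{LT}$. By \eqref{uPw}, \eqref{compare} and \eqref{wN},
\[
\|\chi u_{-n}\|_\omega\le C(1+n)^\mu Te^{LT},\qquad n\ge0 .
\]
On $\OM\cap\{y_1-d<y\le y_1\}$ we have $\chi=1$ and $\omega\ge(\delta/3d)^T\ge e^{(L+2)T}$. Thus \eqref{ind} holds at the level $y_1-d$, with $C\eta^c$ in place of $\eta$. Starting from $y_1=y_{\max}$ and $\eta=\eps$, we pass the level $2\delta$ in a number of steps that does not depend on $f$. This proves (i) for the class (HG).
\end{proof}

\subsection*{Consequences for reconstruction}
Let $s>0$ and $\|f\|_{H^s(\OM)}\le1$. Interpolation turns part (i) into
\[
\|f\|_{L^2(\OM_\delta)}\le C\|g\|^{\gamma s/(s+1)} .
\]
The theorem also gives a rate of convergence for Tikhonov regularization. Suppose that $\|f\|_{L^2}\le1$, and that the measurement $g'$ satisfies $\|g'-g\|\le\eps$. Let $f'$ minimize $\|g[f']-g'\|^2+\eps^2\|f'\|_{L^2(\OM)}^2$, where $g[f']$ is the data generated by $f'$. The minimum is at most $2\eps^2$, so $f-f'$ has norm at most $3$ and data of norm at most $3\eps$. In case (i) it follows that $\|f-f'\|_{H^{-1}(\OM_\delta)}\le C\eps^\gamma$.

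\section{Remarks on the optimality of the estimates}\label{sec:sharp}

We first show that the region of H\"older stability cannot be enlarged. The argument is the familiar one based on invisible singularities; compare \cite{KRS}.

\begin{prop}\label{prop:out}
Let $a$ and $k$ be smooth, and let $B^-\Subset\OM^-$ be a disc. There are real $f_\sigma\in C_c^\infty(B^-)$ such that, as $\sigma\to\infty$,
\[
c\le\|f_\sigma\|_{L^2}\le C,\qquad\|f_\sigma\|_{H^{-1}(B^-)}\ge c/\sigma,\qquad\|g_\sigma\|=O(\sigma^{-\infty}).
\]
If $a=k=0$, one can arrange $\|g_\sigma\|\le Ce^{-c\sigma}$. In particular, the rate in Theorem \ref{thm:log} cannot be improved in general.
\end{prop}

\begin{proof}
Take $f_\sigma=\phi(z)\cos\sigma y$, where $0\le\phi\le1$ equals one on a fixed disc. Testing against $\cos\sigma y$ times a cutoff in that disc gives the lower bounds.

Call $e^{i\sigma y}b_\sigma(z,\bt)$ a \emph{packet} if $b_\sigma$ is bounded in $C^\infty$ and supported in a fixed compact subset of $\OM^-\times\sph$. Let $T_1^{-1}$ be the solution operator of \eqref{RTE} without scattering, and let $K$ now denote the scattering operator on functions. A segment from the support of a packet $F$ to $\Lambda$ has $\sin\theta\ge c$. Integration by parts along it gives $T_1^{-1}F=O(\sigma^{-\infty})$ on $\Lambda_+$.

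Next, $e^{-i\sigma y}T_1^{-1}F$ and its $z$-derivatives are $O((1+\sigma|\sin\theta|)^{-1})$. After integration in $\theta$ this is $O(\sigma^{-1/2})$. Away from the support of $F$, the function $KT_1^{-1}F$ is the integral over the plane of $e^{i\sigma y'}$ against a smooth amplitude, so it is $O(\sigma^{-\infty})$. Hence $KT_1^{-1}F$ is $\sigma^{-1/2}$ times a packet, up to $O(\sigma^{-\infty})$ in $L^2$.

For $F=\phi e^{i\sigma y}$ and any $l$, the solution of \eqref{RTE} is $\sum_{j<l}T_1^{-1}(KT_1^{-1})^jF$ plus the solution with source $(KT_1^{-1})^lF=O(\sigma^{-l/2})$. Its trace on $\Lambda_+$ is thus $O(\sigma^{-\infty})$, and we take real parts.

If $a=k=0$, let $\phi$ be an Ehrenpreis cutoff whose derivatives of order $l$ are bounded by $(Cl)^l$. Integrating by parts $l$ times gives $\|g_\sigma\|\le C(Cl/\sigma)^l$. Choose $l=\lfloor c\sigma\rfloor$ with $c$ small.
\end{proof}

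Finally, in contrast with the case $a=k=0$ of \cite{NDCK}, the a priori bound in \eqref{holder} is needed.

\begin{prop}\label{prop:lip}
Let $k=0$, and let $B^+\Subset\OM^+$ be a disc. There is a smooth positive attenuation for which no estimate $\|f\|_{H^{-l}(B^+)}\le C\|g\|$, $l\in\mathbb N$, holds for all $f\in C_c^\infty(\OM)$.
\end{prop}

\begin{proof}
Fix a disc $B^-\Subset\OM^-$. Let $\mathcal X$ be the set of smooth $a$ on $\OM$ with $|a-1|<1$ and $\supp(a-1)\subset\overline{B^-}$. It is a Baire space in the $C^\infty$ topology. In this proof we extend $a$ by zero. Then $g=X_af$, where $X_aF$ is the integral of $e^{-Da}F$ along a line that exits through $\Lambda$. The set
\[
\mathcal X_l=\{a\in\mathcal X:\ \|f\|_{H^{-l}(B^+)}\le l\|X_af\|\ \text{ for all real }f\in C_c^\infty(\OM)\}
\]
is closed. It suffices to show that it has empty interior. Suppose instead that it contains a $C^r$-neighborhood of $a_0$ in $\mathcal X$.

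Let $I$ be a closed arc of the open upper semicircle that contains all directions from $B^-$ to $\Lambda$. Take finitely many vectors $\xi^j=(t_j,1)$, with $t_j$ distinct and so small that $\xi^j\cdot\bt>0$ on $I$. Take $\phi_j\in C_c^\infty(B^-)$, and $\phi\in C_c^\infty(B^-)$ equal to one near their supports. Put
\[
a_\sigma=a_0+\sigma^{-r-1}\phi\sum_j\sin(\sigma\xi^j\cdot z),\qquad f_\sigma=f+2\sigma^{r+2}\sum_j\phi_j\cos(\sigma\xi^j\cdot z).
\]
Then $a_\sigma\in\mathcal X_l$ for large $\sigma$, and $f_\sigma=f$ on $B^+$. For $z$ in the supports of the $\phi_j$ and $\bt\in I$, integration by parts gives
\[
e^{-Da_\sigma}=e^{-Da_0}\Big(1-\sigma^{-r-2}\sum_j\frac{\cos(\sigma\xi^j\cdot z)}{\xi^j\cdot\bt}+O(\sigma^{-r-3})\Big).
\]
Multiply by the oscillating part of $f_\sigma$ and integrate along a line. The term $1$ contributes $O(\sigma^{-\infty})$. Among the products of cosines, only the squares have nonzero mean on a nonvertical line. Hence $X_{a_\sigma}f_\sigma\to X_{a_0}(f-F)$ boundedly and almost everywhere, where $F=\sum_j\phi_j(z)/(\xi^j\cdot\bt)$. Therefore
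\begin{equation}\label{aniso}
\|f\|_{H^{-l}(B^+)}\le l\|X_{a_0}(f-F)\| .
\end{equation}
The closed span in $C(I)$ of the functions $(t\cos\theta+\sin\theta)^{-1}$, with $t$ small, contains $\cot^n\theta/\sin\theta$ for every $n\ge0$. It is thus all of $C(I)$. So \eqref{aniso} holds for every real $F\in L^2(B^-\times I)$.

Let $B'$ be the disc concentric with $B^-$ of half its radius. Choose $F=X_{a_0}f/X_{a_0}1_{B^-}$ on the measured lines that meet $B'$, and $F=0$ on all other lines. Then only lines that miss $B'$ contribute to the right hand side of \eqref{aniso}. Let $\bt_0$ be the direction from the center of $B^-$ to the center of $B^+$. Take $f=\phi^+(z)\cos(\sigma z\cdot\bt_0^\perp)$, with $\phi^+\ne0$ smooth and supported very near the center of $B^+$. Lines that meet $\supp\phi^+$ and miss $B'$ have directions bounded away from $\pm\bt_0$. The right hand side of \eqref{aniso} is therefore $O(\sigma^{-\infty})$, while the left hand side is at least $c\sigma^{-l}$. This is a contradiction.
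\end{proof}

\end{document}
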